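\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\Sc{\mathcal{S}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[De Bruijn--Newman constants of $L$-functions]{The de Bruijn--Newman constant of an $L$-function tends to zero with the conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an $L$-function $F$, let $\Lambda(F)$ be the time that the backwards heat flow needs to bring all the zeroes of the completed function onto the critical line. The Riemann hypothesis for $F$ says that $\Lambda(F)=0$, and a theorem of de Bruijn gives $\Lambda(F)\leq 1/2$.

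We prove that $\Lambda(F)\ll 1/\log Q$, where $Q$ is the least analytic conductor of $F$ along the critical line. The bound is unconditional and uniform over automorphic $L$-functions of all degrees and all number fields. In fixed degree we obtain $\Lambda(F)\leq(4+o(1))/\log Q$, and we show that lowering the constant $4$ in a family is equivalent to subconvexity for that family. The main tool is a sharp form of de Bruijn's strip theorem that takes the density of zeroes into account. It is proved by comparing the logarithmic derivative with a travelling wave of the viscous Burgers equation.
\end{abstract}

\maketitle

\section{Introduction}

For an entire function $f$ of order less than two and $t\in\R$, let
\begin{equation}\label{flow}
f_t(z):=\sum_{k=0}^\infty\frac{(-t)^k}{k!}f^{(2k)}(z)
\end{equation}
be the solution of $\partial_tf_t=-f_t''$ with initial data $f$. Write $\Sc(h)$ for the class of such functions $f\not\equiv0$ that are real on $\R$ and have all their zeroes in the strip $|\Im z|\leq h$. De Bruijn\footnote{The statement is \cite[Theorem 13]{debr} for Fourier integrals. In the present generality it follows from \cite[Theorem 8]{debr}, on writing $e^{-tD^2}$ as the limit of $\cos(\sqrt{2t/k}\,D)^k$.} showed that
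\begin{equation}\label{deb}
f\in\Sc(h),\ t\geq0\quad\Longrightarrow\quad f_t\in\Sc\bigl(\max(h^2-2t,0)^{1/2}\bigr).
\end{equation}
So there is a least $\lambda(f)\geq0$ such that $f_t$ has only real zeroes for all $t\geq\lambda(f)$, and $\lambda(f)\leq h^2/2$.

By an \emph{$L$-function of degree $d\geq1$} we mean a function $F$ with the following properties.
\begin{itemize}
\item[(L1)] For $\Re s>2$ one has $F(s)=\exp\bigl(\sum_{m\geq2}b(m)m^{-s}\bigr)$, where $|b(m)|\leq dm$.
\item[(L2)] There are $q\geq1$, an integer $0\leq r\leq d$, and $\kappa_1,\dots,\kappa_d\in\C$ with $\Re\kappa_j\geq-\frac12+\frac1{d^2+1}$, such that
$$\xi_F(s):=(s(s-1))^rq^{s/2}\pi^{-ds/2}\prod_{j=1}^d\Gamma\Bigl(\frac{s+\kappa_j}2\Bigr)F(s)$$
extends to an entire function of order at most one, and $\xi_F(s)=\epsilon\,\overline{\xi_F(1-\overline s)}$ for some $|\epsilon|=1$.
\item[(L3)] $\xi_F$ has no zeroes with $\Re s>1$.
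\end{itemize}
This covers all Dedekind zeta functions. It also covers the standard $L$-function of every unitary cuspidal automorphic representation of $GL_n$ over a number field, shifted so that any pole is at $s=1$; see \cite[Chapter 5]{ik}, and \cite{lrs}, \cite{ms} for the bound on $\kappa_j$. The Ramanujan conjecture is not assumed.

The function $\Xi_F(z):=\epsilon^{-1/2}\xi_F(\frac12+iz)$ lies in $\Sc(1/2)$, and the \emph{de Bruijn--Newman constant} of $F$ is
$$\Lambda(F):=4\lambda(\Xi_F).$$
The factor $4$ gives the customary normalization. Our definition discards negative times. By the theorem of Rodgers and Tao \cite{rt}, which settled a conjecture of Newman \cite{newman}, this loses nothing for $\zeta$. By Dobner's theorem \cite{dobner} it loses nothing in the extended Selberg class either. Constants of this type for families of $L$-functions were introduced in \cite{stopple} and \cite{acm}.

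The Riemann hypothesis for $F$ is the assertion $\Lambda(F)=0$, and \eqref{deb} gives $\Lambda(F)\leq1/2$. Work on improving this upper bound has concentrated on $\zeta$; see Table \ref{upper}. Real primitive Dirichlet characters are treated in \cite{fgmps}.

\begin{table}[ht]
\caption{Some previous upper bounds. The last entry assumes that $\zeta$ has no zeroes with $\Re s>7/8$.}\label{upper}
\begin{tabular}{|l|l|}
\hline
Bound & Reference\\
\hline
$\Lambda(F)\leq1/2$ for all $F$ & de Bruijn 1950 \cite{debr}\\
\hline
$\Lambda(\zeta)<1/2$ & Ki--Kim--Lee 2009 \cite{kkl}\\
$\Lambda(\zeta)\leq0.22$ & Polymath 2019 \cite{polymath}\\
$\Lambda(\zeta)\leq0.2$ & Platt--Trudgian 2021 \cite{pt}\\
$\Lambda(\zeta)<0.156821$ & Planat--Raymond 2026 \cite{pr}\\
$\Lambda(\zeta)\leq0.13963$ & Hakimoglu-Brown 2026 \cite{hb}\\
\hline
\end{tabular}
\end{table}

Zero-free half-planes for Dirichlet and Hecke $L$-functions have recently been announced \cite{openai}, \cite{liu}. So has a proof by Alp\"oge of the Riemann hypothesis for Dirichlet $L$-functions (see the account in \cite{guo}), which would give $\Lambda(F)=0$ in that case. We use none of these results. They do not cover general automorphic $L$-functions, for which we know of no earlier bound that tends to zero.

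Define the analytic conductor at height $x$, and its least value, by
$$C(F;x):=q\prod_{j=1}^d(3+|\kappa_j+ix|),\qquad Q(F):=\inf_{x\in\R}C(F;x).$$
Our main result is that $\Lambda(F)\to0$ whenever $Q(F)\to\infty$.

\begin{theorem}\label{main}
\ \begin{itemize}
\item[(i)] Every $L$-function satisfies $\Lambda(F)\ll1/\log Q(F)$, with an absolute implied constant.
\item[(ii)] For $L$-functions of fixed degree, one has
$$\Lambda(F)\leq\frac{4+o(1)}{\log Q(F)}\qquad\hbox{as }Q(F)\to\infty.$$
If moreover $\xi_F$ has no zeroes with $\Re s>\Theta$, for a fixed $\frac12\leq\Theta\leq1$, then $4$ may be replaced by $8\Theta-4$.
\end{itemize}
\end{theorem}

In particular, for each $\eps>0$ only finitely many number fields $K$, of all degrees together, have $\Lambda(\zeta_K)>\eps$. Theorem \ref{main} does not prove any new case of the Riemann hypothesis. The next result determines how much arithmetic information it contains.

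\begin{theorem}\label{sub}
Let $F$ range over a sequence of $L$-functions of fixed degree with $Q(F)\to\infty$.
\begin{itemize}
\item[(i)] Let $0\leq\delta\leq\frac14$. If $|F(\frac12+ix)|\leq C(F;x)^{\delta+o(1)}$ uniformly in $x\in\R$, then
$$\Lambda(F)\leq\Bigl(\frac2{1-2\delta}+o(1)\Bigr)\frac1{\log Q(F)}.$$
\item[(ii)] Let $\kappa\geq0$ be fixed, and let $x\in\R$ depend on $F$. If $\Lambda(F)\leq(\kappa+o(1))/\log C(F;x)$, then
$$|F(\tfrac12+ix)|\leq C(F;x)^{\kappa/16+o(1)},$$
and every zero $\beta+ix$ of $\xi_F$ has $\beta\leq\frac12+\frac\kappa4+o(1)$.
\item[(iii)] One has $\limsup\Lambda(F)\log Q(F)<4$ if and only if there is $\eta>0$ such that, for all but finitely many $F$ in the sequence,
\begin{equation}\label{subc}
|F(\tfrac12+ix)|\leq Q(F)^{1/4-\eta}\quad\hbox{whenever }C(F;x)\leq Q(F)^{1+\eta}.
\end{equation}
\end{itemize}
\end{theorem}

Thus the constant $4$ corresponds exactly to the convexity bound. By part (i) and the subconvexity theorem of Michel and Venkatesh \cite[Theorem 1.1]{mv}, it can be lowered for $GL_1$ and $GL_2$ over any fixed number field. By part (ii), a bound $\Lambda(F)=o(1/\log Q(F))$ in a family would imply the Lindel\"of bound in the conductor aspect.

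Both theorems rest on the following refinement of \eqref{deb}, which involves no arithmetic.

\begin{theorem}[Strip theorem with density]\label{strip}
Let $Y,\mu>0$, and let $f\in\Sc(Y)$ have no zeroes on the line $\Im z=Y$. If
$$-\Im\frac{f'}f(x+iY)\geq\mu\qquad\hbox{for all }x\in\R,$$
then $\lambda(f)\leq Y/\mu$.
\end{theorem}

The hypothesis says that the zeroes, seen from height $Y$, have density at least $\mu/\pi$ everywhere. The bound improves on $Y^2/2$ as soon as $\mu Y>2$.

Let us describe the proofs. Under the heat flow the zeroes repel one another \cite{csv}, and the bound \eqref{deb} uses only the force that the highest zero feels from its own conjugate. The total force is governed by the function $v=-\Im f_t'/f_t$. The idea of estimating this force through the logarithmic derivative at an auxiliary height appears, for $\zeta$, in \cite{planat} and \cite{hb}. We need an estimate that stays sharp as the strip shrinks to zero, and we obtain it from two observations.

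First, $v$ satisfies the viscous Burgers equation in the \emph{vertical} variable, up to a horizontal drift. A lower bound on $v$ therefore spreads downwards like a travelling wave. Second, on the edge of the strip $v$ is at least one half of an average of its values at twice the height (Lemma \ref{reflect}). This both supplies the boundary condition for the wave and bounds the speed of the highest zero, and the two speeds match. We carry out the comparison for trigonometric polynomials in Section \ref{dyn-sec}, and pass to the general case in Section \ref{approx-sec}.

For an $L$-function one can take $\mu\approx\frac12\log Q(F)$ just outside the critical strip. We show this in Section \ref{profile-sec} with the limiting profile argument of \cite[Section 3]{rt}. In Section \ref{transport-sec} we transport such profiles forwards and backwards in time by the saddle point method, in the spirit of the large-height asymptotics for $\zeta$ in \cite{kkl} and \cite[Theorem 1.5]{polymath}. Theorem \ref{sub} is deduced in the last two sections.

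\begin{remark}
The constant $1$ in Theorem \ref{strip} is best possible. For $f(z)=\cos z+\cosh h$ one has $f_t(z)=e^t\cos z+\cosh h$, so $\lambda(f)=\log\cosh h\sim h$ as $h\to\infty$. The hypothesis holds with $Y=h+\sqrt h$ and $\mu=1-o(1)$.
\end{remark}

\begin{remark}
The constant $4$ cannot be lowered using (L1)--(L3) alone. For a prime $p$, the function $F(s)=\zeta(s)(1-p^{-s})(1-p^{1-s})$ satisfies these axioms with $d=1$, $q=p^2$ and $r=\kappa_1=0$. Since $|F(\frac12)|\asymp q^{1/4}$, Theorems \ref{main} and \ref{sub}(ii) give $\Lambda(F)\sim4/\log q$ as $p\to\infty$.
\end{remark}

\subsection{Notation}

We write $X\ll Y$ or $X=O(Y)$ if $|X|$ is at most a constant multiple of $Y$, and $X\asymp Y$ if $X\ll Y\ll X$. For an entire function $f$ we put
$$G_f:=\frac{f'}f,\qquad v_f:=-\Im G_f=\partial_y\log|f(x+iy)|.$$
Sums and products over $\rho$ run over the zeroes of $f$, with multiplicity. The Poisson and heat kernels are
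$$P_h(x):=\frac h{x^2+h^2},\qquad K_t(u):=\frac{e^{-u^2/4t}}{\sqrt{4\pi t}}.$$

\section{The logarithmic derivative}

The operators \eqref{flow} form a group acting on the entire functions of order less than two. For $t>0$ they are given by
\begin{equation}\label{kernel}
f_t(z)=\int_\R f(z+iu)K_t(u)\,du,\qquad f_{-t}(z)=\int_\R f(z+u)K_t(u)\,du,
\end{equation}
and for $a\in\C$ they obey
\begin{equation}\label{gal}
(e^{az}f)_t(z)=e^{az-ta^2}f_t(z-2at).
\end{equation}

Suppose that $f(w)\neq0$, and define $\phi_w$ by $f(w+u)=f(w)e^{uG_f(w)}\phi_w(u)$. By Hadamard's theorem and the inequality $|(1-\zeta)e^\zeta|\leq e^{|\zeta|^2/2}$,
\begin{equation}\label{had}
\phi_w(u)=\prod_\rho\Bigl(1-\frac u{\rho-w}\Bigr)e^{u/(\rho-w)},\qquad|\phi_w(u)|\leq\exp\Bigl(\frac{|u|^2}2\sum_\rho\frac1{|w-\rho|^2}\Bigr).
\end{equation}
Applying \eqref{gal} to $\phi_w$ gives the exact saddle point formula
\begin{equation}\label{saddle}
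f_t\bigl(w+2tG_f(w)\bigr)=f(w)\,e^{tG_f(w)^2}\,(\phi_w)_t(0).
\end{equation}

Now let $f\in\Sc(h)$. The zeroes are symmetric about $\R$, so the Hadamard product gives
\begin{equation}\label{poisson}
v_f(x+iy)=\sum_\rho P_{y-\Im\rho}(x-\Re\rho)
\end{equation}
whenever $y\geq h$ and $f(x+iy)\neq0$. In particular $v_f\geq0$ there, and
\begin{equation}\label{sq}
\sum_\rho\frac1{|w-\rho|^2}\leq\frac{v_f(w)}{\Im w-h}\qquad(\Im w>h).
\end{equation}
Since $\frac1\pi P_a*P_b=P_{a+b}$, a lower bound for $v_f$ on a horizontal line lying above all the zeroes persists on every higher line.

\begin{lemma}[Reflection inequality]\label{reflect}
Let $h>0$ and $f\in\Sc(h)$, and put $\sigma_h(u):=\frac1{2h}\operatorname{sech}\frac{\pi u}{2h}$, a probability density on $\R$. If $f(x+ih)\neq0$, then
$$v_f(x+ih)\geq\frac12\int_\R v_f(x-u+2ih)\,\sigma_h(u)\,du.$$
\end{lemma}

\begin{proof}
By \eqref{poisson} and the symmetry of the zeroes, it suffices to show that
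$$D:=P_{h-b}+P_{h+b}-\tfrac12\,\sigma_h*(P_{2h-b}+P_{2h+b})$$
is non-negative on $\R$ when $0\leq b<h$, and on $\R\setminus\{0\}$ when $b=h$. The second case is a limit of the first, so assume $b<h$. The Fourier transforms of $P_a$ and $\sigma_h$ are $\pi e^{-a|k|}$ and $1/\cosh hk$. Hence that of $D$ is
$$2\pi e^{-h|k|}\cosh(bk)\Bigl(1-\frac{e^{-h|k|}}{2\cosh hk}\Bigr)=\pi\,\frac{\cosh bk}{\cosh hk}.$$
Inverting,
$$D(x)=\frac\pi h\cdot\frac{\cos\frac{\pi b}{2h}\cosh\frac{\pi x}{2h}}{\cosh\frac{\pi x}h+\cos\frac{\pi b}h}>0.\qedhere$$
\end{proof}

\section{Dynamics of zeroes in the periodic case}\label{dyn-sec}

Let $\omega>0$ and $M\geq1$. In this section we consider functions
\begin{equation}\label{trig}
T(z)=\sum_{k\in\{-M,-M+2,\dots,M\}}c_ke^{ik\omega z},\qquad c_{-k}=\overline{c_k},\quad c_M\neq0.
\end{equation}
The flow multiplies $c_k$ by $e^{tk^2\omega^2}$, so it preserves this form. The function $G_{T_t}$ has period $\pi/\omega$, and $v_{T_t}(x+iy)\to M\omega$ as $y\to\infty$, uniformly in $x$ and in bounded $t$. By Cauchy's theorem, $v_{T_t}$ has mean $M\omega$ on every horizontal line above the zeroes.

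\begin{proposition}\label{periodic}
Theorem \ref{strip} holds for functions of the form \eqref{trig}.
\end{proposition}

\begin{proof}
Replace $T(z)$ by $T(z/\mu')$ with $\mu'<\mu$, and let $\mu'\to\mu$ at the end. It then suffices to prove that $\lambda(T)\leq Y$ when $\mu>1$. In this case $M\omega>1$, and $v_T>1$ on $\Im z\geq Y$. If $Y\leq\log4$ the claim follows from \eqref{deb}, so assume that $Y>\log4$.

We first set up the barrier. Let $h(t)$ solve
$$h'=-\frac{E-2}{E-1},\qquad E:=e^h,\qquad h(0)=Y,$$
up to the time $t_*$ at which $h(t_*)=\log4$. Then
\begin{equation}\label{tstar}
t_*=Y-\log4+\int_{\log4}^Y\frac{dh}{e^h-2}\leq Y-\log4+\frac{\log2}2.
\end{equation}
For $0\leq t\leq t_*$ put
$$\psi(y,t):=\frac{e^y}{e^y+A(t)},\qquad A:=\frac{E^2}{E-2}.$$
Thus $0<\psi<1$, and direct substitution gives
\begin{equation}\label{match}
2\psi(h(t),t)=\psi(2h(t),t)=\frac{E-2}{E-1}=-h'(t).
\end{equation}
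We also have $\partial_y\psi=\psi(1-\psi)$ and $-A'/A=(E-4)/(E-1)<1$, so that
\begin{equation}\label{subsol}
\partial_t\psi=\frac{E-4}{E-1}\,\partial_y\psi<\partial_y\psi=\partial_y^2\psi+2\psi\,\partial_y\psi.
\end{equation}

Write $G:=G_{T_t}=a-iv$ with $a,v$ real. The heat equation gives $\partial_tG=-G''-2GG'$ away from the zeroes. Taking imaginary parts and using the Cauchy--Riemann equations, we obtain
\begin{equation}\label{burgers}
\partial_tv=\partial_y^2v+2v\,\partial_yv-2a\,\partial_xv.
\end{equation}

Call $t\in[0,t_*]$ \emph{good} if, throughout the closed half-plane $\Im z\geq h(t)$, the function $T_t$ does not vanish and $v(z)>\psi(\Im z,t)$. The time $0$ is good. By periodicity, and because $v\to M\omega>1$ uniformly as $y\to\infty$, the good times form a relatively open set. We claim that all times are good.

Let $0<t_1\leq t_*$, suppose that every $t<t_1$ is good, and write $h=h(t_1)$. By continuity, $T_{t_1}\in\Sc(h)$ and $v\geq\psi$ on $\Im z>h$ at time $t_1$. On the line $\Im z=2h$ the function $v$ is at least $\psi(2h,t_1)$. It is not identically equal to this value, since its mean exceeds $1$. Hence the continuous function
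$$W(x):=\int_\R v(x-u+2ih)\,\sigma_h(u)\,du$$
satisfies $W>\psi(2h,t_1)$ everywhere. By Lemma \ref{reflect} and \eqref{match},
\begin{equation}\label{edge}
v(x+ih)\geq\tfrac12W(x)>\psi(h,t_1)\qquad\hbox{whenever }T_{t_1}(x+ih)\neq0.
\end{equation}

Suppose that $T_{t_1}$ has a zero $z_0=x_0+ih$, of multiplicity $m$. Write $G(z)=\frac m{z-z_0}+G_0(z)$ at time $t_1$, with $G_0$ holomorphic near $z_0$. For $t$ near $t_1$, let $c(t)$ be the mean of the $m$ zeroes of $T_t$ near $z_0$. Then $mc(t)=\frac1{2\pi i}\oint zG\,dz$, the integral being over a small circle about $z_0$. Differentiating in time and integrating by parts,
$$mc'(t_1)=\frac1{2\pi i}\oint(G'+G^2)\,dz=2mG_0(z_0).$$
The term $\frac m{z-z_0}$ is real on the line $\Im z=h$. Letting $x\to x_0$ in \eqref{edge} therefore gives $-\Im G_0(z_0)\geq\frac12W(x_0)$, and so
$$\Im c'(t_1)\leq-W(x_0)<-\psi(2h,t_1)=h'(t_1).$$
It follows that $\Im c(t)>h(t)$ for $t$ slightly less than $t_1$. This is impossible, since such times are good.

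So $T_{t_1}$ has no zero on the line $\Im z=h$, and $v>\psi$ on that line by \eqref{edge}. Suppose that $v=\psi$ at time $t_1$ at some point with $\Im z>h$. This point is a spatial minimum of $v-\psi$, so there we have
$$\partial_xv=0,\qquad\partial_yv=\partial_y\psi,\qquad\partial_y^2v\geq\partial_y^2\psi.$$
Since $v>\psi$ at this point at slightly earlier times, we also have $\partial_tv\leq\partial_t\psi$. This contradicts \eqref{subsol} and \eqref{burgers}. Hence $t_1$ is good, and the claim follows.

In particular $T_{t_*}\in\Sc(\log4)$. By \eqref{deb} and \eqref{tstar},
$$\lambda(T)\leq t_*+\frac{(\log4)^2}2\leq Y+\Bigl(2\log2-\frac32\Bigr)\log2<Y.\qedhere$$
\end{proof}

\section{Approximation by periodic functions}\label{approx-sec}

We now prove Theorem \ref{strip}. Truncating the zero set would destroy the lower bound on $v_f$. We repair this by repeating the truncated set periodically and placing a real zero of high multiplicity at each seam.

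After a real translation we may assume that $f(0)\neq0$. Since we may increase $Y$ by an arbitrarily small amount, we may also assume that $f\in\Sc(Y-\delta)$ for some $0<\delta<Y$. Let $N(R)$ be the number of zeroes with $|\Re\rho|\leq R$. As $f$ has order less than two, $N(R)=o(R^2)$. For large $R$ put
$$\omega:=\frac\pi{2R},\qquad k:=\lceil2Y^2/\delta^2\rceil N(2R),\qquad T(z):=\cos^k(\omega z)\prod_{|\Re\rho|\leq R}\sin\omega(z-\rho).$$
This function has the form \eqref{trig} and lies in $\Sc(Y-\delta)$.

We compare $v_T$ with $v_f$ at a point $x+iY$ with $|x|\leq R$, using \eqref{poisson}. The zeroes of $f$ with $|\Re\rho|\leq R$ are also zeroes of $T$. A zero of $f$ with $R<|\Re\rho|\leq2R$ contributes at most
$$\frac{2Y}{(R-|x|)^2+\delta^2}\leq\frac{2Y^2}{\delta^2}P_Y(R-|x|)$$
to $v_f$. The total of these contributions is at most what the $k$-fold zero at the nearer of $\pm R$ contributes to $v_T$. The remaining zeroes of $f$ contribute at most
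$$\eps_R:=\sum_{|\Re\rho|>2R}\frac{8Y}{(\Re\rho)^2},$$
which tends to zero as $R\to\infty$. By periodicity, $v_T\geq\mu-\eps_R$ on the whole line $\Im z=Y$. Proposition \ref{periodic} now gives $\lambda(T)\leq Y/(\mu-\eps_R)$.

Choose real numbers $c,a$ so that $g(z):=ce^{az}T(z)$ has the same value and derivative at $0$ as $f$. By \eqref{gal}, $\lambda(g)=\lambda(T)$. The zeroes of $g$ are those of $f$ with $|\Re\rho|\leq R$, together with additional zeroes $\rho'$ for which
$$\sum_{\rho'}|\rho'|^{-2}\ll\frac{N(R)+k}{R^2}=o(1).$$
By \eqref{had} with $w=0$, it follows that $g\to f$ locally uniformly as $R\to\infty$. It also follows that for each $\eps>0$ we have $|g(z)|\ll e^{\eps|z|^2}$, uniformly for large $R$.

Fix $t>Y/\mu$. By \eqref{kernel} and dominated convergence, $g_t\to f_t$ locally uniformly. For large $R$ the function $g_t$ has only real zeroes, and $f_t\not\equiv0$. By Hurwitz's theorem $f_t$ has only real zeroes. This proves Theorem \ref{strip}.

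\section{Limiting profiles of $L$-functions}\label{profile-sec}

Let $F$ be an $L$-function. The functional equation gives
\begin{equation}\label{dict}
|\Xi_F(x+iy)|=|\xi_F(s)|,\qquad G_{\Xi_F}(x+iy)=-i\,\overline{\frac{\xi_F'}{\xi_F}(s)},\qquad s=\tfrac12+y+ix.
\end{equation}
For $s=\sigma+ix$ with $\sigma\geq4$, Stirling's formula and (L1) give
\begin{equation}\label{stir}
\frac{\xi_F'}{\xi_F}(s)=\frac12\log q+\frac12\sum_{j=1}^d\log|s+\kappa_j|+O(d),\qquad\Bigl(\frac{\xi_F'}{\xi_F}\Bigr)'(s)=O(d),
\end{equation}
with absolute implied constants. Moreover $|s+\kappa_j|^2\geq\sigma^2-\sigma+|\kappa_j+ix|^2$, so that
\begin{equation}\label{size}
\max\Bigl(\sigma-1,\ \frac{3+|\kappa_j+ix|}2\Bigr)\leq|s+\kappa_j|\leq\sigma(3+|\kappa_j+ix|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Taking the geometric mean of the two lower bounds in \eqref{size}, we see from \eqref{stir} that
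$$\Re\frac{\xi_F'}{\xi_F}(\sigma+ix)\geq\frac14\log C(F;x)+\frac d4\log(\sigma-1)-O(d).$$
If $\sigma$ is a large enough absolute constant, this is at least $\frac14\log Q(F)$ for all $x$. By \eqref{dict}, Theorem \ref{strip} applies to $\Xi_F$ with $Y=\sigma-\frac12$ and $\mu=\frac14\log Q(F)$.
\end{proof}

For the rest of the paper, $F$ ranges over a sequence of $L$-functions of fixed degree $d$ with $Q:=Q(F)\to\infty$. Implied constants may depend on $d$, and limits are taken along the sequence. Given real numbers $x$ depending on $F$, we put
\begin{equation}\label{norm}
L:=\log C(F;x)\geq\log Q,\qquad f(z):=c_0\,\Xi_F(x+z),
\end{equation}
where $c_0>0$ is chosen so that $\log|f(7i/2)|=7L/4$. Note that $\log C(F;x+u)=L+O(1)$ for bounded $u$.

Let $h\geq0$ and $c\in\R$ be fixed. We say that a sequence of functions $g\in\Sc(h)$ has \emph{profile $c$ above $h$} if
\begin{equation}\label{prof}
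\frac1L\log|g(z)|\to\frac{\Im z}2+c
\end{equation}
locally uniformly on $\Im z>h$. In that case $G_g/L\to-i/2$ and $G_g'/L\to0$ locally uniformly there.

\begin{lemma}[Rigidity of profiles]\label{rigid}
Let $g\in\Sc(h)$, and suppose that \eqref{prof} holds uniformly on some disc in $\Im z>h$. Then $g$ has profile $c$ above $h$. Furthermore $\log|g(z)|\leq O(L(1+|z|^2))$ on $\C$. For each $\eta>0$ there is $R$ such that, far enough along the sequence,
\begin{equation}\label{tail}
|g(z)|\leq e^{\eta L|z|^2}\qquad(|z|\geq R).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{poisson}, the holomorphic functions $G_g/L$ map $\Im z>h$ into the closed lower half-plane, so they form a normal family. They converge to $-i/2$ on a smaller disc. By Vitali's theorem they converge to $-i/2$ locally uniformly on $\Im z>h$, and integration gives \eqref{prof}.

Now fix $Y>h$ and apply \eqref{had} and \eqref{sq} at $w=iY$. Far enough along the sequence,
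$$\frac1L\log|g(iY+u)|\leq\frac Y2+c+1+|u|+\frac{|u|^2}{2(Y-h)}\qquad(u\in\C).$$
Both upper bounds follow, the second on taking $Y$ large and then $R$ large.
\end{proof}

By \eqref{dict}, \eqref{stir} and \eqref{size}, we have $G_f/L\to-i/2$ locally uniformly on $\Im z\geq7/2$. With the normalization \eqref{norm}, Lemma \ref{rigid} shows that $f$ has profile $0$ above $1/2$. If $\xi_F$ has no zeroes with $\Re s>\Theta$, it shows that $f$ has profile $0$ above $\Theta-\frac12$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By (L3) we may always take $\Theta=1$. Fix $0<\eps<\frac12$ and put $Y:=\Theta-\frac12+\eps$. For every choice of heights $x$ we have $v_f(iY)/L\to\frac12$. Since the heights are arbitrary and $L\geq\log Q$, eventually $v_{\Xi_F}\geq(\frac12-\eps)\log Q$ on the whole line $\Im z=Y$. By Theorem \ref{strip},
$$\Lambda(F)\leq\frac{4(\Theta-\frac12+\eps)}{(\frac12-\eps)\log Q},$$
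and the claim follows on letting $\eps\to0$.
\end{proof}

We also need to control $f$ inside the critical strip. By Stirling's formula and the lower bound on $\Re\kappa_j$,
$$\frac{|\xi_F(\frac12+ix')|}{|\xi_F(4+ix')|}\asymp|F(\tfrac12+ix')|\,C(F;x')^{-7/4}$$
uniformly for real $x'$. Taking $x'=x+u$ and using the profile of $f$ at $u+7i/2$, we obtain
\begin{equation}\label{central}
|f(u)|=e^{o(L)}\,|F(\tfrac12+i(x+u))|
\end{equation}
locally uniformly for real $u$. For $0<\delta\leq\frac14$ define
$$U_\delta(Y):=\max\Bigl(\delta+\bigl(\tfrac12-2\delta\bigr)|Y|,\ \frac{|Y|}2\Bigr).$$

\begin{lemma}[Convexity]\label{convex}
One has $L^{-1}\log|f(z)|\leq U_{1/4}(\Im z)+o(1)$ locally uniformly on $\C$. If $|f(u)|\leq e^{(\delta+o(1))L}$ locally uniformly for real $u$, then the same holds with $U_\delta$ in place of $U_{1/4}$.
\end{lemma}

\begin{proof}
Fix $0<\eps<\frac12$. For $|\Im z|\geq\frac12+\eps$ both claims follow from the profile of $f$. Consider the subharmonic function
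$$\frac1L\log|f(z)|-\eps\Re\cosh z$$
on the rectangle $|\Re z|\leq R$, $|\Im z|\leq\frac12+\eps$. If $R$ is large, it is negative on the vertical sides, by the quadratic bound in Lemma \ref{rigid}. On the horizontal sides it is eventually at most $\frac14+\eps$. The maximum principle gives the first claim on letting $\eps\to0$. For the second, apply the same argument on the upper half of the rectangle, with the harmonic majorant $\delta+(\frac12-2\delta)\Im z+\eps$.
\end{proof}

\section{Transport of profiles}\label{transport-sec}

In time $t=\tau/L$, the flow moves a profile down by a distance $\tau$. The next lemma makes this precise in both directions of time.

\begin{lemma}\label{transport}
Let $g$ have profile $c$ above $h$, and let $tL\to\tau\in\R\setminus\{0\}$. Let $z$ be a sequence of points converging to a point $z_0$ whose imaginary part $y$ satisfies $y+\tau>h$. If $\tau>0$, assume also that $L^{-1}\log|g(\zeta)|\leq U(\Im\zeta)+o(1)$ locally uniformly on $\C$, for a continuous function $U$ with
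\begin{equation}\label{dom}
U(Y)-\frac{(Y-y)^2}{4\tau}<c+\frac y2+\frac\tau4\qquad\hbox{for all }Y\neq y+\tau.
\end{equation}
Then
$$\frac1L\log|g_t(z)|\to c+\frac y2+\frac\tau4.$$
\end{lemma}

\begin{proof}
The maps $w\mapsto w+2tG_g(w)$ converge to $w\mapsto w-i\tau$ locally uniformly on $\Im w>h$. By Rouch\'e's theorem there are points $w\to z_0+i\tau$ with $w+2tG_g(w)=z$. For these points,
$$\frac1L\log\bigl|g(w)e^{tG_g(w)^2}\bigr|\to c+\frac{y+\tau}2-\frac\tau4.$$
Let $\phi_w$ be the function \eqref{had} attached to $g$. Put $\nu:=i$ if $\tau>0$ and $\nu:=1$ if $\tau<0$. By \eqref{saddle} and \eqref{kernel}, it suffices to show that
$$\int_\R\phi_w(\nu u)K_{|t|}(u)\,du\to1.$$

Fix $0<u_0<y+\tau-h$. For $|u|\leq u_0$ we have $\log\phi_w(\nu u)=o(L)u^2$, because $G_g'=o(L)$. Since $|t|\asymp1/L$, this range contributes $1+o(1)$.

By \eqref{tail}, if $R$ is large enough then eventually $|\phi_w(\nu u)|\leq e^{u^2/8|t|}$ for $|u|\geq R$. This range contributes $o(1)$.

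It remains to treat $u_0\leq|u|\leq R$. If $\tau<0$, then $|\phi_w(u)|=e^{o(L)}$ there, by the profile of $g$, so the integrand is exponentially small in $L$. If $\tau>0$, put $Y:=y+\tau+u$. Then
\begin{align*}
\frac1L\log\bigl(|\phi_w(iu)|K_t(u)\bigr)&\leq U(Y)-c-\frac{y+\tau}2-\frac u2-\frac{u^2}{4\tau}+o(1)\\
&=U(Y)-\frac{(Y-y)^2}{4\tau}-\Bigl(c+\frac y2+\frac\tau4\Bigr)+o(1).
\end{align*}
By \eqref{dom} and compactness, the integrand is again exponentially small.
\end{proof}

\begin{corollary}\label{forward}
Let $f$ be as in \eqref{norm}, and let $tL\to\tau\in(0,\infty)$. Then
\begin{equation}\label{moved}
\frac1L\log|f_t(z)|\to\frac{\Im z}2+\frac\tau4
\end{equation}
locally uniformly on $\Im z>\frac12$. Suppose in addition that, for some $0<\delta\leq\frac14$,
\begin{equation}\label{hyp}
\tau>\frac1{2-4\delta}\quad\hbox{and}\quad|F(\tfrac12+i(x+u))|\leq e^{(\delta+o(1))L}\ \hbox{ locally uniformly in }u\in\R.
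\end{equation}
Then \eqref{moved} holds locally uniformly on $\Im z>0$.
\end{corollary}

\begin{proof}
We apply Lemma \ref{transport} with $c=0$ and $h=\frac12$. By Lemma \ref{convex} and \eqref{central}, we may take $U=U_{1/4}$ for the first claim and $U=U_\delta$ for the second. In both cases $y>0$ and $y+\tau>\frac12$, so it remains to check \eqref{dom}.

For $Y<0$ the left-hand side of \eqref{dom} is strictly smaller than at $-Y$, so we may assume that $Y\geq0$. The function $\frac Y2-\frac{(Y-y)^2}{4\tau}$ attains its maximum $\frac y2+\frac\tau4$ only at $Y=y+\tau$. With $b:=\frac12-2\delta$, the other branch of $U_\delta$ satisfies
$$\delta+bY-\frac{(Y-y)^2}{4\tau}\leq\delta+by+\tau b^2.$$
For the first claim $\delta=\frac14$ and $b=0$, and $\frac14<\frac y2+\frac\tau4$ since $y>\frac12$. For the second claim, $by\leq\frac y2$, and the inequality $\delta+\tau b^2<\frac\tau4$ is equivalent to $\tau>1/(2-4\delta)$.
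\end{proof}

\section{Consequences of a small de Bruijn--Newman constant}

We now prove Theorem \ref{sub}(ii). Let $f$ be as in \eqref{norm}. Fix $\tau>\kappa/4$, and put $t:=\tau/L$ and $g:=f_t$. By hypothesis, eventually $g\in\Sc(0)$. Corollary \ref{forward} gives \eqref{moved} on $\Im z>\frac12$. Since $g$ has no zeroes in the upper half-plane, Lemma \ref{rigid} shows that $g$ has profile $\tau/4$ above $0$.

We now reverse the flow. By \eqref{kernel},
$$f(0)=\int_\R g(u)K_t(u)\,du.$$
Take $R$ as in \eqref{tail} with $\eta=1/(8\tau)$. The range $|u|\geq R$ then contributes $O(1)$. By \eqref{poisson}, $|g(u+iy)|$ is non-decreasing in $y\geq0$. So for $|u|\leq R$ and any fixed $\eps>0$,
$$|g(u)|\leq|g(u+i\eps)|=e^{(\tau/4+\eps/2+o(1))L}.$$
Thus $|f(0)|\leq e^{(\tau/4+o(1))L}$. By \eqref{central}, the bound on $F(\frac12+ix)$ follows on letting $\tau\to\kappa/4$.

Next, apply Lemma \ref{transport} to $g$ with time $-t$. It shows that $L^{-1}\log|f(z)|\to\frac12\Im z$ locally uniformly on $\Im z>\tau$. In particular, $f$ eventually has no zeroes in any given compact subset of that half-plane. By \eqref{dict}, a zero $\beta+ix$ of $\xi_F$ gives a zero $i(\beta-\frac12)$ of $f$, and $\beta\leq1$. Hence $\beta\leq\frac12+\tau+o(1)$, and we again let $\tau\to\kappa/4$.

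\section{Beating the constant $4$}

To bound $\Lambda(F)$ we must treat all heights at once. Corollary \ref{forward} covers the heights at which $tL$ is bounded. The remaining ones can be handled directly.

\begin{lemma}[Large heights]\label{large}
Let $f$ be as in \eqref{norm}, let $t\to0$ with $tL\to\infty$, and fix $0<\eps<1$. Then eventually $f_t(iy)\neq0$ and $v_{f_t}(iy)\geq\frac L2-O(1)$ for all $\eps\leq y\leq1$.
\end{lemma}

\begin{proof}
Write $G:=G_f$, and let $\Omega$ be the half-strip $|\Re w|\leq2$, $\Im w\geq7/2$. By \eqref{dict}, \eqref{stir} and \eqref{size}, on $\Omega$ we have
$$v_f\geq\frac L2-O(1),\qquad\Re G=O(1),\qquad G'=O(1).$$
Let $z$ range over the rectangle $|\Re z|\leq1$, $\eps/2\leq y:=\Im z\leq2$. Eventually $w\mapsto z-2tG(w)$ is a contraction of $\Omega$. Its fixed point $w$ depends holomorphically on $z$ and satisfies $w+2tG(w)=z$. Also $Y_*:=\Im w=y+2tv_f(w)\to\infty$.

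We claim that $(\phi_w)_t(0)\to1$ uniformly in $z$. By \eqref{kernel}, this quantity is the integral over $Y\in\R$ of
$$J(Y):=\phi_w(i(Y-Y_*))\,K_t(Y-Y_*).$$
Completing the square shows that $|J(Y)|$ is a constant multiple of
\begin{equation}\label{modulus}
|f(\Re w+iY)|\,e^{-(Y-y)^2/4t}.
\end{equation}

For $Y\geq7/2$, the bound on $G'$ gives $\log\phi_w(i(Y-Y_*))=O((Y-Y_*)^2)$. Hence both $J$ and $|J|$ have integral $1+o(1)$ over this range, and
$$|J(7/2)|\leq t^{-1/2}e^{-(Y_*-7/2)^2/8t}.$$

For $Y\leq-7/2$, we see from \eqref{modulus} that $|J(Y)|=e^{-y|Y|/t}|J(-Y)|\leq e^{-\eps/t}|J(-Y)|$. This range contributes $o(1)$.

For $|Y|\leq7/2$ we have $|f(\Re w+iY)|\leq|f(\Re w+7i/2)|$. Indeed, in the Hadamard product, a pair of zeroes $\Re w+a\pm ib$ contributes a constant multiple of $(a^2+Y^2+b^2)^2-4Y^2b^2$ to $|f|^2$. This expression is convex in $Y^2$, and since $|b|\leq\frac12$ it is larger at $Y=7/2$ than at $Y=0$. Real zeroes clearly obey the same inequality. By \eqref{modulus} we thus have $|J(Y)|\leq e^{4/t}|J(7/2)|=o(1)$ in this range, and the claim follows.

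By \eqref{saddle}, $f_t(z)=f(w)e^{tG(w)^2}(1+o(1))$ on the rectangle, so $f_t$ does not vanish there. Since $(1+2tG'(w))\frac{dw}{dz}=1$, the logarithmic derivative of $f(w)e^{tG(w)^2}$ with respect to $z$ is $G(w)$. Cauchy's estimate gives $G_{f_t}(iy)=G(w)+o(1)$ for $\eps\leq y\leq1$, which proves the lemma.
\end{proof}

\begin{proposition}\label{criterion}
Fix $\tau_0>0$ and put $t:=\tau_0/\log Q$. Suppose that for every subsequence, and every choice of heights $x$ along it for which $tL$ converges to a finite limit $\tau$, there is $0<\delta\leq\frac14$ such that \eqref{hyp} holds. Then $\Lambda(F)\leq(4\tau_0+o(1))/\log Q$.
\end{proposition}

\begin{proof}
Fix $0<\eps<1$. We claim that eventually $(\Xi_F)_t$ has no zeroes with $\eps\leq\Im z\leq1$, and that $v_{(\Xi_F)_t}\geq\frac13\log Q$ on the line $\Im z=\eps$.

If not, then along a subsequence one of these statements fails at a point with real part $x$. Passing to a further subsequence, we may assume that $tL\to\tau\in[\tau_0,\infty]$. If $\tau=\infty$, this contradicts Lemma \ref{large}. If $\tau<\infty$, then \eqref{moved} holds locally uniformly on the upper half-plane, by Corollary \ref{forward}. So $f_t$ eventually has no zeroes near the segment from $i\eps$ to $i$, and $v_{f_t}(i\eps)/L\to\frac12$. This is again a contradiction.

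By \eqref{deb}, $(\Xi_F)_t$ also has no zeroes with $\Im z>1$. Theorem \ref{strip} now gives $\lambda((\Xi_F)_t)\leq3\eps/\log Q$. Hence $\Lambda(F)\leq4(\tau_0+3\eps)/\log Q$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}(i)]
By continuity in $\delta$ we may assume that $\delta>0$. Every limit $\tau$ in Proposition \ref{criterion} is at least $\tau_0$, so the proposition applies with any $\tau_0>1/(2-4\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}(iii)]
Suppose that eventually $\Lambda(F)\leq\kappa/\log Q$, where $0<\kappa<4$. Choose $\eta>0$ with $\kappa(1+\eta)^2/16<\frac14-\eta$. For any choice of heights with $C(F;x)\leq Q^{1+\eta}$, we have $\Lambda(F)\leq\kappa(1+\eta)/L$. By Theorem \ref{sub}(ii),
$$|F(\tfrac12+ix)|\leq Q^{\kappa(1+\eta)^2/16+o(1)}.$$
As the heights are arbitrary, \eqref{subc} holds for all but finitely many $F$.

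Conversely, assume \eqref{subc}. We may take $\eta<\frac14$. Put $\delta:=\frac14-\eta$, and choose $\tau_0<1$ with
$$\tau_0>\frac1{2-4\delta}\qquad\hbox{and}\qquad\tau_0(1+\eta/2)>1.$$
We verify the hypothesis of Proposition \ref{criterion}. Let $tL\to\tau$, so that $\tau\geq\tau_0$. If $\tau>1$, then \eqref{hyp} holds with exponent $\frac14$, by Lemma \ref{convex} and \eqref{central}. If $\tau\leq1$, then eventually $C(F;x)\leq Q^{1+\eta/2}$, and so $C(F;x+u)\leq Q^{1+\eta}$ for bounded $u$. In this case \eqref{subc} gives \eqref{hyp} with exponent $\delta$. We conclude that $\limsup\Lambda(F)\log Q\leq4\tau_0<4$.
\end{proof}

\end{document}
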